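\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\HBC}{H^{1,1}_{\rm BC}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\eps}{\epsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Supp}{Supp}

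\begin{document}

\title[A short proof of the transcendental MMP]{A Short Proof of the Transcendental Minimal Model Program for Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Das and Hacon: if $(X,B+\bbeta)$ is a $\Q$-factorial projective generalized klt pair, with possibly transcendental nef part, and $B+\bbeta_X$ is big, then it has a good minimal model or a Mori fiber space. The proof uses no canonical bundle formula, no subadjunction and no theorem on null loci.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to simplify the proof of the minimal model program for projective generalized klt pairs whose nef part is a $(1,1)$ class (see \S\ref{subs:pairs}). Such a class need not be a limit of classes of divisors, and its positivity cannot in general be tested on curves. Much of the interest in these pairs comes from the K\"ahler-Ricci flow, through the following conjecture of Tosatti \cite[Conjecture 1.2]{FT18}, which is now a theorem of Hacon and Xie \cite{HX26}.

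\begin{conjecture}\label{c-bpf}
On a compact K\"ahler manifold $X$, every nef class $\alpha$ for which $\alpha-K_X$ is nef and big is semiample, that is, it is the pullback of a K\"ahler class by a contraction.
\end{conjecture}

The projective case was settled earlier by Das and Hacon, as a consequence of the theorem that we reprove here.

\begin{theorem}[{\cite[Theorem 1.2]{DH24}}]\label{t-main}
Let $X$ be a $\Q$-factorial complex projective variety and let $(X,B+\bbeta)$ be a generalized klt pair with $B+\bbeta_X$ big. Then $(X,B+\bbeta)$ has
\begin{enumerate}
\item a good minimal model, when $K_X+B+\bbeta_X$ is pseudo-effective;
\item a Mori fiber space, when $K_X+B+\bbeta_X$ is not pseudo-effective.
\end{enumerate}
\end{theorem}

The case $\bbeta=0$ is due to Birkar, Cascini, Hacon and McKernan \cite{BCHM10}. Das and Hacon write $K_X+B+\bbeta_X=K_X+\Delta+\delta$, where $(X,\Delta)$ is klt and $\delta$ has degree zero on all curves, and they run a $(K_X+\Delta)$-MMP. We keep this reduction. In the pseudo-effective case it leads to a class $\alpha_Z=A+\delta_Z$ on a singular projective variety $Z$, with $A$ ample and $\delta_Z$ of degree zero on curves. The difficulty is to prove that $\alpha_Z$ is K\"ahler.

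In \cite{DH24} this is done as follows. The canonical bundle formulas of Ambro \cite{Amb05} and of Hacon and P\u{a}un \cite{HP24} put the structure of a pair, and of a generalized pair, on $Z$. A positivity theorem of Cao and H\"oring \cite{CH20} shows that $\alpha_Z$ is big. If $\alpha_Z$ were not K\"ahler, then \cite[Proposition 3.1]{HP24} would produce a rational curve of non-positive degree. Behind these steps lie weak semistable reduction and a singular version of the Collins--Tosatti theorem on null loci \cite{CT15}. The extension of Theorem \ref{t-main} to K\"ahler varieties \cite{HX26}, with the K\"ahler criterion of \cite{HLX26}, also rests on the canonical bundle formula and on null loci. The recent method of \cite{LSWZ26} constructs rational curves directly, but only through subvarieties that are not contained in the singular locus or in the boundary.

We use none of these results, and we put no pair structure on $Z$ or on its subvarieties. Instead we consider \emph{adjoint ideals}: ideal sheaves on a subvariety $V\subset Z$ that are direct images of adjoint line bundles from a smooth variety of arbitrary dimension (Definition \ref{d-adjoint}). The sheaf $\OO_Z$ is one by construction. After a reduction to the case where $\alpha_Z$ is nef, we prove two lemmas.
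\begin{itemize}
\item If $V$ carries a non-zero adjoint ideal, then $\alpha_Z$ is big on $V$ (Lemma \ref{l-big}). This takes one application of the positivity of direct images of line bundles.
\item Every subvariety carries a non-zero adjoint ideal (Lemma \ref{l-cut}). This follows from the first lemma, Kawamata-Viehweg vanishing, and adjunction to a smooth divisor.
\end{itemize}
A class that is big on every subvariety is K\"ahler, by gluing potentials. Thus, besides \cite{BCHM10} and classical facts, we need only Demailly's regularization \cite{Dem92} and the positivity theorem of P\u{a}un and Takayama \cite{PT18}. Both already enter the earlier proof, the second through \cite{HP24}.

Several ideas are borrowed. Passing to a base with pseudo-effective canonical class comes from \cite{CH20} and \cite{DH24}, and absorbing a class from the base into a metric by means of local potentials appears in \cite{HP24}. Lemma \ref{l-cut} is a form of the Kawamata--Shokurov method of cutting down non-klt centers, in the spirit of \cite{AS95} and of quasi-log varieties \cite{Amb03}. Jumping multiplier ideals are also used in \cite{HX26}, to construct contractions. The gluing argument goes back to Richberg, P\u{a}un and Demailly \cite{Ric68,Pau98,DP04}. Our contribution is the observation that adjoint ideals are enough to carry the whole induction.

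\section{Preliminaries}

Varieties are irreducible and projective over $\C$, and so are their resolutions. An open subset is \emph{large} if its complement has codimension at least $2$. A \emph{contraction} is a morphism $p:X\to Z$ of normal varieties with $p_*\OO_X=\OO_Z$. We write line bundles additively and use the same symbol for a divisor and its class. We normalize $dd^c$ so that the curvature $dd^c\vphi$ of a metric $e^{-\vphi}$ represents $c_1$.

For a normal variety $X$ we have $\HBC(X)=H^1(X,\mcH_X)$, where $\mcH_X\cong\OO_X/\R$ is the sheaf of pluriharmonic functions. A class is thus given by local potentials $u_i$ with pluriharmonic differences, and these may be chosen smooth. The class is \emph{K\"ahler} if the $u_i$ may be chosen to be restrictions of smooth strictly plurisubharmonic (psh) functions under local embeddings, and \emph{pseudo-effective} if they may be chosen psh. It is \emph{nef} if it is a limit of K\"ahler classes, and \emph{big} if it is the sum of a pseudo-effective class and a K\"ahler class. We say that a class is \emph{big on} a subvariety $V$ if its pullback to a resolution of $V$ is big. This holds whenever its pullback to the normalization of $V$ is big.

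We use the following standard results.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f-blowup} If $\mu:Y'\to Y$ is a birational morphism of smooth varieties and $\omega$ is a K\"ahler class on $Y$, then there is an effective $\mu$-exceptional divisor $P$ such that $\mu^*\omega-\eps P$ is K\"ahler for $0<\eps\ll1$.
\item\label{f-kodaira} If $\alpha$ is big on $V$, then there is a resolution $\mu:V'\to V$ with $\mu^*\alpha=\omega+F$, where $\omega$ is K\"ahler and $F$ is an effective $\R$-divisor (\cite{Dem92}, see also \cite[Theorem 1.4]{Bou02}). As the K\"ahler cone is open, we may add to $F$ a small multiple of any effective divisor.
\item\label{f-extension} A psh function defined outside an analytic subset of codimension at least $2$ of a normal complex space extends to a psh function \cite{GR56}.
\item\label{f-kv} Let $(X,\Delta)$ be a $\Q$-factorial klt pair, $p:X\to Z$ a morphism, and $L$ a line bundle such that $L-K_X-\Delta$ is $p$-ample. Then $R^ip_*L=0$ for $i>0$ \cite[Theorem 1-2-5]{KMM87}.
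\item\label{f-bchm} Let $(X,\Delta)$ be a $\Q$-factorial klt pair. If $K_X+\Delta$ is not pseudo-effective, then some $(K_X+\Delta)$-MMP ends with a Mori fiber space. If it is pseudo-effective and $\Delta$ is big, then some $(K_X+\Delta)$-MMP ends with a model on which it is semiample \cite[Corollaries 1.3.3, 1.4.2, 3.9.2]{BCHM10}.
\end{enumerate}

\subsection{Numerically trivial classes}
Let $T(X)\subset\HBC(X)$ be the space of classes that have degree zero on every curve. These spaces are preserved by pullback. The next two lemmas are known (see \cite[\S4]{GK20} for the first, and \cite[\S12.1]{KM92}, \cite[Lemma 3.3]{HP16}, \cite{DH24} for the second). We include their proofs.

\begin{lemma}\label{l-split}
Let $Y$ be a smooth variety. Every $\omega\in\HBC(Y)$ can be written as $D+\delta$, with $D$ an $\R$-divisor and $\delta\in T(Y)$. If $\omega$ is K\"ahler, then any such $D$ is ample.
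\end{lemma}

\begin{proof}
We may assume that $n=\dim Y\geq2$. Let $H$ be an ample divisor. By the Hodge index theorem, the form $(a,b)\mapsto a\cdot b\cdot H^{n-2}$ is non-degenerate on the space of divisor classes. So $\omega=D+\delta$ with $\delta$ orthogonal to all divisors. By the hard Lefschetz theorem and the Lefschetz $(1,1)$ theorem, the class of any curve is $D'\cdot H^{n-2}$ for some $\Q$-divisor $D'$. Hence $\delta\in T(Y)$. If $\omega$ is K\"ahler, then so is $\omega-\eps H$ for small $\eps>0$. Then $D-\eps H$ is nef and $D$ is ample.
\end{proof}

\begin{lemma}\label{l-descent}
Let $(X,\Delta)$ be a $\Q$-factorial klt pair and $p:X\to Z$ a contraction such that $-(K_X+\Delta)$ is $p$-ample. If $\delta\in\HBC(X)$ has degree zero on the curves contracted by $p$, then $\delta\in p^*\HBC(Z)$. In particular $T(X)=p^*T(Z)$.
\end{lemma}

\begin{proof}
By \ref{f-kv}, $R^ip_*\OO_X=0$ for $i>0$. The exponential sequence then gives $R^1p_*\Z=0$ and $R^1p_*\OO_X^*\cong R^2p_*\Z$. In particular $R^1p_*\R=0$, and the sequence $0\to\R\to\OO_X\to\mcH_X\to0$ gives $p_*\mcH_X=\mcH_Z$ and $R^1p_*\mcH_X\cong R^2p_*\R$. By the Leray spectral sequence, it suffices to show that $\delta$ vanishes in $(R^2p_*\R)_z=H^2(X_z,\R)$ for every $z\in Z$.

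We have just seen that $H^2(X_z,\R)$ is spanned by Chern classes of line bundles. Write $\delta|_{X_z}=\sum r_jc_1(L_j)$ with the $r_j$ linearly independent over $\Q$. Each $L_j$ is then numerically trivial, so it has a multiple in $\operatorname{Pic}^0(X_z)$ \cite[1.4.38]{Laz04}. Hence $\delta|_{X_z}=0$. The last assertion holds because every curve in $Z$ is the image of a curve in $X$.
\end{proof}

Given a dominant rational map $h:V\dashrightarrow R$, we say that classes on $V$ and $R$ \emph{correspond} if they have the same pullback to some resolution of the graph of $h$. By Lemma \ref{l-descent}, a class in $T(X)$ corresponds to a class in $T(X')$ whenever $X\dashrightarrow X'$ is a step of a klt MMP or a Mori fiber space. For a flip, one descends the class along the flipping contraction and then pulls it back.

\begin{lemma}\label{l-base}
Let $V$ be a normal variety and $\delta\in T(V)$. There is a dominant rational map $h:V\dashrightarrow R$ to a smooth variety, possibly a point, such that $K_R$ is pseudo-effective, $\delta$ corresponds to a class $\delta_R\in T(R)$, and $h$ is a flat morphism on a large open subset of $V$.
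\end{lemma}

\begin{proof}
Take a resolution of $V$. If its canonical class is pseudo-effective, call it $R$. Otherwise, by \ref{f-bchm}, an MMP leads from it to a Mori fiber space with base $S$, and $\delta$ corresponds to a class in $T(S)$. As $\dim S<\dim V$, induction gives the first two properties.

These properties persist when $R$ is replaced by a higher smooth model. By flattening \cite{RG71} we may therefore assume that there is a birational morphism $V''\to V$ such that $V''\to R$ is a flat morphism. Since $V$ is normal, $V''\to V$ is an isomorphism over a large open subset.
\end{proof}

\subsection{Positivity of direct images}
A singular Hermitian metric on a vector bundle $\mcE$ is required to be finite and non-degenerate almost everywhere. It is \emph{semipositive} if $\log|\xi|^2$ is psh for every local holomorphic section $\xi$ of $\mcE^*$. This property is preserved under pullback by surjective holomorphic maps of manifolds \cite[Lemma 2.3.2]{PT18}. The following theorem builds on \cite{BP08}.

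\begin{theorem}[{\cite{PT18}, \cite[Theorem 21.1]{HPS18}}]\label{t-pt}
Let $g:Y\to U$ be a projective surjective morphism of connected complex manifolds. Let $M$ be a line bundle on $Y$ with a singular metric of semipositive curvature and trivial multiplier ideal. Then the fiberwise $L^2$ metric defines a semipositive singular Hermitian metric on $g_*(K_{Y/U}+M)$ over the open set where this sheaf is locally free.
\end{theorem}

The fibers of $g$ need not be connected. If $Y$ has several components, each mapping onto $U$, the conclusion follows by taking a direct sum.

\subsection{Gluing potentials}
The next lemma follows the argument of \cite{Pau98} and \cite[\S3]{DP04}. We give the details because the variety is singular.

\begin{lemma}\label{l-glue}
Let $Z$ be a normal variety. If $\alpha\in\HBC(Z)$ is big on every subvariety of positive dimension, $Z$ included, then $\alpha$ is K\"ahler.
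\end{lemma}

\begin{proof}
Fix an embedding $Z\subset\PP^N$ and smooth local potentials $u_i$ of $\alpha$. Call a function $\vphi$ on a subset of $Z$ \emph{admissible} if $u_i+\vphi$ is locally the restriction of a smooth strictly psh function on an open subset of $\PP^N$. Let $\max_\eta$ be the regularized maximum \cite[I.5.18]{Dem12}. It is smooth, convex and non-decreasing, and it commutes with adding the same number to all its arguments. Hence it preserves admissibility. It also ignores any argument that is smaller than another by at least $2\eta$.

We prove by Noetherian induction that every Zariski closed subset $S\subset Z$ has a neighborhood in $Z$ with an admissible function. The case $S=Z$ is the lemma, and the case of finite $S$ is clear.

We first find an admissible function $\vphi$ on $S$ itself. Let $V$ be a component of $S$ of positive dimension, and write $\mu^*\alpha=\omega+F$ as in \ref{f-kodaira}, with $\omega$ a K\"ahler form. Choose an effective Cartier divisor $H$ on $V$ that contains $\mu(\Supp F)$, the points over which $\mu$ is not an isomorphism, and the points lying on other components of $S$. Enlarging $F$, we may assume that $\Supp F=\mu^{-1}(H)$. By the $\partial\bar\partial$-lemma there is a function $\psi$ with $dd^c(u_i\circ\mu+\psi)=\omega+[F]$. It is admissible on the manifold $V\setminus H$ and tends to $-\infty$ along $H$.

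Let $\Sigma$ be the union of $H$ and the other components of $S$. By induction, there are an open set $U\supset\Sigma$ and an admissible function $\vphi_0$ on a neighborhood of $\overline U$. Subtracting a constant, we may assume that $\vphi_0<\psi-2$ on $S\cap\partial U$. On $(S\cap U)\setminus\Sigma$, the function $\max_1(\psi,\vphi_0)$ equals $\vphi_0$ near $\Sigma$ and $\psi$ near $\partial U$. So it extends to an admissible function $\vphi$ on $S$.

We now pass to a neighborhood, as in \cite{Ric68}. Cover $S$ by finitely many open sets $\Omega_j\subset Z$ with admissible functions $\vphi_j$, defined near $\overline\Omega_j$, that agree with $\vphi$ on $S$. Choose smooth functions $0\leq\chi_j\leq1$ with compact support in $\Omega_j$ and $\max_j\chi_j=1$ on $S$. Fix $\eps>0$ so small that all $\vphi_j+\eps\chi_j$ are admissible. On a small neighborhood of $S$ we have $\max_j\chi_j>3/4$, and $|\vphi_j-\vphi_l|<\eps/4$ on $\Omega_j\cap\Omega_l$. On this neighborhood
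\[
z\longmapsto{\max}_{\eps/4}\{\vphi_j(z)+\eps\chi_j(z)\;:\;z\in\Omega_j\}
\]
is admissible, since the $j$-th argument is ignored near $\partial\Omega_j$.
\end{proof}

\subsection{Generalized pairs}\label{subs:pairs}
We follow \cite{DHY23}. A generalized klt pair $(X,B+\bbeta)$ on a normal variety $X$ is given by a resolution $\nu:Y\to X$, a nef class $\bbeta_Y$, and an $\R$-divisor $B_Y$ with simple normal crossings (snc) support and coefficients less than $1$, such that $B=\nu_*B_Y\geq0$ and
\[
K_Y+B_Y+\bbeta_Y=\nu^*\alpha\qquad\text{for some }\alpha\in\HBC(X).
\]
One writes $\alpha=K_X+B+\bbeta_X$. We may replace $Y$ by a higher model, pulling back $K_Y+B_Y$ and $\bbeta_Y$. In particular, it is no restriction to take $Y$ projective. The discrepancy of a prime divisor on $Y$ is minus its coefficient in $B_Y$.

Let $\phi:X\dashrightarrow X'$ be a birational map that extracts no divisors. Suppose that $(X',\phi_*B+\bbeta)$ is a $\Q$-factorial generalized klt pair, with class $\alpha'$, and that the discrepancy of every $\phi$-exceptional divisor strictly increases. Then $\phi$ is a \emph{good minimal model} if $\alpha'$ is semiample. It is a \emph{Mori fiber space} if there is a contraction $X'\to Z$ of relative Picard number one with $\dim Z<\dim X'$ and $-\alpha'$ K\"ahler over $Z$.

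\section{Proof of the main results}

\begin{definition}\label{d-adjoint}
Let $Z$ be a normal variety, $\alpha\in\HBC(Z)$, and $V\subset Z$ a subvariety. An ideal sheaf $\mcI\subset\OO_V$ is \emph{$\alpha$-adjoint} if $\mcI\cong f_*L$ as an $\OO_V$-module, where $f:Y\to V$ is a surjective morphism from a smooth variety, $L$ is a line bundle on $Y$, and
\begin{equation}\label{e-adjoint}
L-K_Y-\Gamma+mf^*\alpha\quad\text{is K\"ahler}
\end{equation}
for some real $m\geq0$ and some $\R$-divisor $\Gamma$ with snc support and coefficients in $[0,1)$.
\end{definition}

Here $Y$ may be replaced by any log resolution $\mu:Y'\to Y$ of $(Y,\Gamma)$. Indeed, write $K_{Y'}+\Gamma^\sharp=\mu^*(K_Y+\Gamma)$, take $P$ as in \ref{f-blowup}, and set
\[
L'=\mu^*L-\lfloor\Gamma^\sharp\rfloor,\qquad\Gamma'=\{\Gamma^\sharp\}+\eps P.
\]
Then \eqref{e-adjoint} holds on $Y'$ for small $\eps>0$, and $\mu_*L'=L$ because $-\lfloor\Gamma^\sharp\rfloor$ is effective and exceptional.

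In the next two lemmas, $Z$ is a normal variety and
\begin{equation}\label{e-setup}
\alpha=A+\delta\ \text{ is nef, \ with $A$ an ample Cartier divisor and $\delta\in T(Z)$.}
\end{equation}

\begin{lemma}\label{l-big}
Assume \eqref{e-setup}. If a subvariety $V\subset Z$ of positive dimension carries a non-zero $\alpha$-adjoint ideal $\mcI$, then $\alpha$ is big on $V$.
\end{lemma}

\begin{proof}
Let $f,L,\Gamma,m$ be as in Definition \ref{d-adjoint}. The morphism $f$ factors through the normalization of $V$. The direct image of $L$ there is again an ideal sheaf, because the embedding $f_*L\subset\OO_V$ is $\C(V)$-linear at the generic point. We replace $V$ by its normalization and keep the notation $\alpha,A,\delta$ for the pullbacks. The divisor $A$ is still ample.

Take $h:V\dashrightarrow R$ and $\delta_R$ from Lemma \ref{l-base}. Passing to a higher model of $Y$, we may assume that $g=h\circ f$ is a morphism and $f^*\delta=g^*\delta_R$. Let $\omega$ be the K\"ahler class in \eqref{e-adjoint}. Choose $\eps>0$ such that $\omega-\eps f^*A$ is K\"ahler, and an integer $k\geq m$ such that $H^0(V,\mcI(kA))\neq0$. Put
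\[
t=k+\eps,\qquad M=L+kf^*A-K_Y,
\]
and let $\eta$ be a smooth form on $R$ in the class $t\delta_R$. As $\alpha$ is nef, the class
\[
M-\Gamma+g^*[\eta]=(\omega-\eps f^*A)+(t-m)f^*\alpha
\]
contains a K\"ahler form $\kappa$. So $M$ has a singular metric with curvature $[\Gamma]+\kappa-g^*\eta$. Its multiplier ideal is trivial, since $(Y,\Gamma)$ is klt. Give
\[
\mcE=g_*(K_{Y/R}+M)=g_*(L+kf^*A)\otimes\OO_R(-K_R)
\]
the resulting fiberwise $L^2$ metric. On a coordinate ball in $R$ write $\eta=dd^cu$. Multiplying the metric of $M$ by $e^{-u\circ g}$ makes it semipositive over the ball, and multiplies the $L^2$ metric by $e^{-u}$. By Theorem \ref{t-pt}, $e^{-u}$ times the $L^2$ metric is semipositive where $\mcE$ is locally free.

The sheaf $\mcE$ is torsion free, so it is locally free on a large open subset $R^0\subset R$. By the last property in Lemma \ref{l-base}, there is a smooth large open subset $V^0\subset V$ on which $h$ is a flat morphism to $R^0$. In particular $h(V^0)$ is open. Evaluation of sections gives a homomorphism on $V^0$,
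\[
\lambda:h^*\mcE\longrightarrow f_*L\otimes\OO(kA-h^*K_R)\subset\OO(kA-h^*K_R),
\]
which is non-zero by the choice of $k$. In a local trivialization of the target, $\lambda$ is a section of $h^*\mcE^*$. Hence $\log|\lambda|^2+u\circ h$ is psh and not identically $-\infty$. In other words, the functions $\log|\lambda|^2$ are the weights of a singular metric on $kA-h^*K_R$ over $V^0$ with curvature at least $-h^*\eta$. Since $K_R$ is pseudo-effective, $kA$ also has such a metric.

After shrinking $V^0$ to a smaller large open subset, $h^*\eta$ represents $t\delta$ on $V^0$. So $kA+t\delta$ has psh local potentials on $V^0$, and it is pseudo-effective on $V$ by \ref{f-extension}. Therefore $t\alpha=(kA+t\delta)+\eps A$ is big.
\end{proof}

\begin{lemma}\label{l-cut}
Assume \eqref{e-setup}. If $\OO_Z$ is $\alpha$-adjoint, then every subvariety $W\subset Z$ of positive dimension carries a non-zero $\alpha$-adjoint ideal.
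\end{lemma}

\begin{proof}
Let $w$ be the generic point of $W$. Consider the subvarieties $V\supset W$ that carry an $\alpha$-adjoint ideal $\mcI$ with $\mcI_w=\OO_{V,w}$. The variety $Z$ is one of them. Choose one of minimal dimension, with data $f:Y\to V$, $L$, $\Gamma$, $m$. We suppose that $V\neq W$ and derive a contradiction.

Let $H$ be an effective Cartier divisor on $V$ containing $W$. By Lemma \ref{l-big}, $\alpha$ is big on $V$. Apply \ref{f-kodaira} and pull the decomposition back to a higher model of $Y$. We obtain an $\R$-divisor $F$ on $Y$ and $\eps>0$ such that
\[
f^*\alpha-F\ \text{ is nef},\qquad F\geq\eps f^*H,\qquad f(\Supp F)\neq V,
\]
and $\Gamma+F$ has snc support. Add to $\Gamma$ small, very general positive multiples of the components of $F$. This preserves \eqref{e-adjoint}, and ensures that for each $t$ at most one component of $F$ has an integer coefficient in $\Gamma+tF$. For $t\geq0$ put
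\[
L_t=L-\lfloor\Gamma+tF\rfloor,\qquad\Gamma_t=\{\Gamma+tF\},\qquad\mcI_t=f_*L_t\subset\mcI.
\]
Adding $t(f^*\alpha-F)$ to \eqref{e-adjoint} shows that
\begin{equation}\label{e-t}
L_t-K_Y-\Gamma_t+(m+t)f^*\alpha\quad\text{is K\"ahler}.
\end{equation}
By Lemma \ref{l-split}, $L_t-K_Y-\Gamma_t+(m+t)f^*A$ is ample. Hence $R^1f_*L_t=0$ by \ref{f-kv}.

We have $\mcI_0=\mcI$, and $\mcI_t\subset\mcI(-H)$ for $t\geq1/\eps$. As $L_t$ is piecewise constant and right continuous in $t$, there is a least $c>0$ with $(\mcI_c)_w\neq\OO_{V,w}$. For $b$ slightly smaller than $c$ we have $L_b=L_c+E$, where $E$ is a single component of $F$ and does not appear in $\Gamma_c$. Since $R^1f_*L_c=0$, we get
\[
f_*(L_b|_E)\cong\mcI_b/\mcI_c.
\]

Let $V_1=f(E)\subsetneq V$. The sheaf on the left is a torsion free $\OO_{V_1}$-module. The stalk at $w$ of the sheaf on the right is $\OO_{V,w}/(\mcI_c)_w\neq0$. Thus $w\in V_1$, and comparing annihilators shows that $(\mcI_c)_w$ is the ideal of $V_1$ at $w$. As $V_1$ is integral, $\mcI_c$ vanishes on all of $V_1$. So restriction of functions defines a map $\mcI_b/\mcI_c\to\OO_{V_1}$. This map is an isomorphism at $w$, and it is therefore injective, because its source is torsion free.

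Hence $f_*(L_b|_E)$ is isomorphic to an ideal of $\OO_{V_1}$ that is trivial at $w$. This ideal is $\alpha$-adjoint: the restriction of \eqref{e-t} to $E$, for $t=c$, says that
\[
L_b|_E-K_E-\Gamma_c|_E+(m+c)(f|_E)^*\alpha\quad\text{is K\"ahler}.
\]
This contradicts the minimality of $V$.
\end{proof}

\begin{theorem}\label{t-kahler}
Let $Z$ be a normal variety and $\alpha=A+\delta$, where $A$ is an ample $\R$-divisor and $\delta\in T(Z)$. If $\OO_Z$ is $\alpha$-adjoint, then $\alpha$ is K\"ahler.
\end{theorem}

\begin{proof}
Condition \eqref{e-adjoint} is open in $\alpha$. So we may subtract a small ample $\R$-divisor from $A$ to make it rational, and then rescale $\alpha$ to make $A$ Cartier. Let
\[
s=\inf\{r\geq0\;:\;\alpha+rA\text{ is K\"ahler}\},\qquad
\alpha_1=\frac{\alpha+sA}{1+s}=A+\frac{\delta}{1+s}.
\]
Then $\alpha_1$ satisfies \eqref{e-setup}, and $\OO_Z$ is $\alpha_1$-adjoint, with $m(1+s)$ in place of $m$. By Lemmas \ref{l-cut} and \ref{l-big}, $\alpha_1$ is big on every subvariety of positive dimension. By Lemma \ref{l-glue} it is K\"ahler. As the K\"ahler condition is open, $s=0$ and $\alpha=\alpha_1$.
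\end{proof}

It remains to combine Theorem \ref{t-kahler} with the reduction of Das and Hacon.

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $\nu:Y\to X$ and $\alpha=K_X+B+\bbeta_X$ be as in \S\ref{subs:pairs}. The class $\alpha-K_X$ is big. By \ref{f-kodaira} and \ref{f-blowup}, on a sufficiently high log resolution $Y$ we can write $\nu^*\alpha=K_Y+B_0+\omega_0$, with $\omega_0$ K\"ahler and $\nu_*B_0\geq0$. For small $\eps>0$ put $G=(1-\eps)B_Y+\eps B_0$ and $\omega=(1-\eps)\bbeta_Y+\eps\omega_0$. Then
\begin{equation}\label{e-G}
\nu^*\alpha=K_Y+G+\omega,\qquad\omega\text{ is K\"ahler},\qquad\lfloor G\rfloor\leq0,\qquad\nu_*G\geq0,
\end{equation}
and $G$ has snc support. By \ref{f-blowup}, an expression of this form exists on every higher log resolution too.

By Lemma \ref{l-split}, $\omega=H+\delta_Y$ with $H$ ample and $\delta_Y\in T(Y)$. Choose $H$ effective and general, with coefficients less than $1$, and set $\Delta=\nu_*(G+H)$. This divisor is effective and big. The divisor $K_Y+G+H-\nu^*(K_X+\Delta)$ is exceptional and numerically trivial over $X$, so it is zero by the negativity lemma. Thus $(X,\Delta)$ is klt. The class $\delta=\alpha-(K_X+\Delta)$ pulls back to $\delta_Y$, so $\delta\in T(X)$.

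Let $\phi:X\dashrightarrow X'$ be a $(K_X+\Delta)$-MMP as in \ref{f-bchm}, and let $\Delta'=\phi_*\Delta$. By Lemma \ref{l-descent}, $\delta$ corresponds to a class $\delta'\in T(X')$. Put $\alpha'=K_{X'}+\Delta'+\delta'$. Passing to a higher model, we may assume that $q=\phi\circ\nu$ is a morphism, that $\nu^*\delta=q^*\delta'$, and that the union of $B_Y$, $G$ and the $q$-exceptional divisors has snc support. The divisor
\[
E=\nu^*(K_X+\Delta)-q^*(K_{X'}+\Delta')
\]
is effective and $q$-exceptional, and it contains the strict transform of every $\phi$-exceptional divisor. Since $q^*\alpha'=\nu^*\alpha-E$, we have
\begin{equation}\label{e-final}
q^*\alpha'=K_Y+(B_Y-E)+\bbeta_Y=K_Y+(G-E)+\omega.
\end{equation}
The first equality shows that $(X',\phi_*B+\bbeta)$ is a $\Q$-factorial generalized klt pair with class $\alpha'$, and that the discrepancies of $\phi$-exceptional divisors strictly increase.

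\smallskip
\emph{Case 1: $K_X+\Delta$ is pseudo-effective.} Then $K_{X'}+\Delta'\sim_\R p^*A$ for a contraction $p:X'\to Z$ and an ample $\R$-divisor $A$. As $\Delta'$ is big, there is a klt pair $(X',\Delta'')$ with $\Delta'-\Delta''$ ample. Then $-(K_{X'}+\Delta'')$ is $p$-ample, and Lemma \ref{l-descent} gives $\delta'=p^*\delta_Z$ with $\delta_Z\in T(Z)$. So $\alpha'=p^*\alpha_Z$, where $\alpha_Z=A+\delta_Z$. Put
\[
f=p\circ q,\qquad L=\OO_Y(-\lfloor G-E\rfloor),\qquad\Gamma=\{G-E\}.
\]
Every $\nu$-exceptional divisor is $q$-exceptional. By \eqref{e-G}, the divisor $-\lfloor G-E\rfloor$ is therefore effective and $q$-exceptional, and $f_*L=\OO_Z$. By \eqref{e-final},
\[
L-K_Y-\Gamma+f^*\alpha_Z=\omega.
\]
Thus $\OO_Z$ is $\alpha_Z$-adjoint, and $\alpha_Z$ is K\"ahler by Theorem \ref{t-kahler}. Hence $\phi$ is a good minimal model. Moreover $\nu^*\alpha=f^*\alpha_Z+E$ is pseudo-effective, and so is $\alpha$, by \ref{f-extension}.

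\smallskip
\emph{Case 2: $K_X+\Delta$ is not pseudo-effective.} Then there is a $(K_{X'}+\Delta')$-Mori fiber space $p:X'\to Z$. By Lemma \ref{l-descent}, $p^*\HBC(Z)$ has codimension one in $\HBC(X')$ and contains $\delta'$. So $-\alpha'$ is K\"ahler over $Z$, and we have a Mori fiber space of $(X,B+\bbeta)$. A general complete intersection curve in a general fiber of $p$ lies in the large open set over which $q$ is an isomorphism. The lifts of these curves avoid $E$, cover a dense open subset of $Y$, and have negative degree against $\nu^*\alpha$. Hence $\alpha$ is not pseudo-effective.

\smallskip
So Case 1 occurs exactly when $\alpha$ is pseudo-effective, and both assertions follow.
\end{proof}

\section{Applications}

The proof also recovers the base-point-free theorem of \cite{DH24} for $\Q$-factorial varieties, together with the fact that the positivity of these adjoint classes can be tested on curves.

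\begin{corollary}\label{c-curves}
Let $(X,B+\bbeta)$ be as in Theorem \ref{t-main} and let $\alpha=K_X+B+\bbeta_X$. If $\alpha\cdot C\geq0$ for every curve $C\subset X$, then $\alpha$ is the pullback of a K\"ahler class by a contraction onto a projective variety. If $\alpha\cdot C>0$ for every curve $C\subset X$, then $\alpha$ is K\"ahler.
\end{corollary}

\begin{proof}
In the proof of Theorem \ref{t-main}, the divisor $K_X+\Delta$ is now nef. So $X'=X$, we are in Case 1, and $\alpha=p^*\alpha_Z$ with $\alpha_Z$ K\"ahler. If $\alpha$ is positive on all curves, then $p$ contracts no curve and is an isomorphism.
\end{proof}

\begin{corollary}
Conjecture \ref{c-bpf} holds for projective manifolds.
\end{corollary}

\begin{proof}
Apply Corollary \ref{c-curves} to the pair given by $Y=X$, $B=0$ and $\bbeta_X=\alpha-K_X$.
\end{proof}

\end{document}
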